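# The Ruelle–Perron–Frobenius theorem from a Harnack inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cioletti and Silva proved the Ruelle–Perron–Frobenius theorem for potentials satisfying the weak Walters condition over a compact metric alphabet. We give a one-page proof. It uses no fixed point theorem, invariant cone, coupling or normalization of the potential. The key step is the argument that derives Liouville's theorem from Harnack's inequality. A short further argument gives the same conclusion under Bowen's weaker condition. In particular, every continuous potential satisfying Bowen's condition has a continuous positive eigenfunction.

## 1. Introduction

### 1.1 The theorem

Let $(M,d)$ be a compact metric space and $\mu$ a Borel probability measure on $M$. Give $\Omega=M^{\mathbb N}$ the metric $d_\Omega(x,y)=\sum_{n\ge1}2^{-n}d(x_n,y_n)$, and let $\sigma$ be the shift. We write $C(\Omega)$ for the space of real continuous functions with the supremum norm $\|\cdot\|$, and $\nu(\varphi)$ for $\int\varphi\,d\nu$. The notation $u>0$ means that $u$ is positive at every point.

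The Ruelle operator of $f\in C(\Omega)$ is the positive operator on $C(\Omega)$ given by
$$L\varphi(x)=\int_M e^{f(ax)}\varphi(ax)\,d\mu(a),$$
where $ax$ denotes concatenation. With $S_nf=\sum_{i=0}^{n-1}f\circ\sigma^i$, its iterates are
$$L^n\varphi(x)=\int_{M^n}e^{S_nf(ax)}\varphi(ax)\,d\mu^n(a).\tag{1}$$
Put
$$D(x,y)=\sup_{n\ge1}\ \sup_{a\in M^n}|S_nf(ax)-S_nf(ay)|.$$
The potential $f$ satisfies

- the *weak Walters condition* if $D(x,y)\to0$ as $d_\Omega(x,y)\to0$;
- *Bowen's condition* if $D$ is bounded.

The first definition is that of [CS]. The absolute value is omitted there, which makes no difference because $x$ and $y$ can be interchanged. The condition holds on the Walters space $W(\Omega)$ of [CS], since $d_\Omega(\sigma^i(ax),\sigma^i(ay))\le d_\Omega(x,y)$ for $a\in M^n$ and $i<n$.

**Theorem 1.** *Let $f\in C(\Omega)$ satisfy the weak Walters condition. There are a number $\lambda>0$, a continuous function $h>0$ and a Borel probability measure $\nu$ such that:*

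1. *$Lh=\lambda h$, $L^*\nu=\lambda\nu$ and $\nu(h)=1$;*
2. *$\|\lambda^{-n}L^n\varphi-\nu(\varphi)h\|\to0$ for every continuous $\varphi$;*
3. *$\nu$ is the only probability measure that is an eigenvector of $L^*$, and every continuous solution of $Lg=\lambda g$ is a multiple of $h$.*

This is the main theorem of Cioletti and Silva [CS, Theorem 4.4 of the arXiv version]. They also assume that $\mu$ has full support. Our proof does not need that assumption.

### 1.2 Earlier results and proofs

The theorem goes back to Ruelle [Rue]. For finite alphabets, Walters proved it under summable variation [W75] and then under the condition that bears his name [W78]. Hölder potentials were treated in [BCLMS] for $M=S^1$ and in [LMMS] for compact $M$. The earlier proofs known to me follow three routes.

**Eigenvectors first.** The proof in [CS], which follows [W78], has four stages.

1. Obtain $\nu$ from the Schauder–Tychonoff theorem.
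2. Construct a convex set of functions and prove that it is bounded, equicontinuous and invariant. Obtain $h$ from Schauder–Tychonoff, and prove $h>0$.
3. Pass to $g=e^fh/(\lambda\, h\circ\sigma)$ and check that $\log g$ is again regular.
4. Prove convergence for the normalized operator, using equicontinuity of every orbit, Arzelà–Ascoli, a minimum principle and density of preimages.

See [FJ] for a related treatment of Dini potentials.

**Contraction.** One constructs cones on which the operator contracts Hilbert's metric [Li, KMS], or a Wasserstein metric contracted by suitable quotient operators [CSS]. This takes quantitative estimates on the regularity of the iterates, and in return gives rates of convergence. In [CSS], which treats Hölder potentials on standard Borel alphabets, $\nu(\varphi)$ is constructed as the limit of $L^n\varphi/L^n1$. We construct it as the same limit.

**Lower functions.** The method of Lasota and Yorke [LY], adapted to $C(X)$ in [Rud, LR], derives convergence from eventual lower bounds on normalized iterates together with a compactness hypothesis. Inequality (H) below is a lower bound of this type, and I do not claim the use of such a criterion as new.

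Less was known under Bowen's condition. Walters [W01] obtained a unique eigenmeasure, weaker forms of convergence and a bounded measurable eigenfunction. Cioletti, Lopes and Stadlbauer [CLS] extended the uniqueness and the bounded eigenfunction to compact alphabets. Johansson, Öberg and Pollicott [JOP] remark that "it is not clear whether a continuous eigenfunction follows in general from Bowen's condition".

### 1.3 What is new

The first contribution is the proof of Theorem 1 in Section 2. Its only outside tools are the Riesz representation theorem and one application of Arzelà–Ascoli, to a single explicit sequence. It is simpler than the routes above for three reasons.

- Convergence of $L^n\varphi/L^n1$ comes from one inequality and a passage to the limit. No contraction has to be set up or iterated.
- An arbitrary continuous $\varphi$ is treated directly. We need no dense class of test functions, and we estimate a modulus of continuity only for $L^n1$.
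- The eigenvalue equations, uniqueness and convergence are all read off from this ratio limit. The four stages listed above are not needed.

The proof gives no rate of convergence, and Theorem 1 asserts none.

The second contribution is that the Arzelà–Ascoli step can also be removed. This gives a stronger theorem, which to my knowledge is new even for two symbols. It answers the question quoted from [JOP].

**Theorem 2.** *If $\mu$ has full support and $f\in C(\Omega)$ satisfies Bowen's condition, then all the conclusions of Theorem 1 hold.*

Section 3 proves Theorem 2, and Section 4 extends it to mixing subshifts of finite type and expanding maps. Neither section is needed for Theorem 1.

## 2. Proof of Theorem 1

### Step 1. A Harnack inequality

First, $D$ is bounded. Choose $k$ such that $D\le1$ on pairs of points with the same first $k$ coordinates. In $S_nf(ax)-S_nf(ay)$, the last $\min(k,n)$ terms are each at most $2\|f\|$ in absolute value. The sum of the remaining terms is at most $1$ in absolute value. Hence $D\le1+2k\|f\|$. Put $K=2e^{\sup D}$.

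Let $u>0$ be continuous. Since $\log u$ is uniformly continuous, for all large $n$ we have $u(ax)\le2u(ay)$ for all $a\in M^n$ and $x,y\in\Omega$. Comparing the integrands in (1) gives:

> **(H)** For every continuous $u>0$, we have $\max L^nu\le K\min L^nu$ for all large $n$.

How large $n$ must be depends on $u$, but $K$ does not.

### Step 2. The ratio limit

Fix a continuous $\varphi$ and set
$$R_n\varphi=\frac{L^n\varphi}{L^n1},\qquad \alpha_n=\min R_n\varphi,\qquad \beta_n=\max R_n\varphi .$$
Applying $L$ to
$$\alpha_nL^n1\le L^n\varphi\le\beta_nL^n1\tag{2}$$
shows that $\alpha_n$ is nondecreasing and $\beta_n$ is nonincreasing. Let $\alpha\le\beta$ be their limits.

Take $t<\alpha$, and choose $m$ with $\alpha_m>t$. Then $u=L^m(\varphi-t)>0$. By (H), for large $n$ the numerator and denominator of
$$R_n\varphi-t=\frac{L^{n-m}u}{L^n1}$$
each vary by a factor of at most $K$. Therefore
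$$\beta_n-t\le K^2(\alpha_n-t).$$
Let $n\to\infty$ and then $t\uparrow\alpha$. This gives $\beta=\alpha$. (This is the classical passage from Harnack's inequality to Liouville's theorem; compare [Mo].)

Thus $R_n\varphi$ converges uniformly to a constant $\nu(\varphi)$. The functional $\nu$ is linear and positive, and $\nu(1)=1$. By the Riesz theorem it is a probability measure. Passing to the limit in the identity $R_n(L\varphi)=R_n(L1)\,R_{n+1}\varphi$ gives
$$\nu(L\varphi)=\lambda\,\nu(\varphi),\qquad\text{where }\lambda=\nu(L1)>0 .$$

Suppose that a probability measure $\nu'$ satisfies $L^*\nu'=\lambda'\nu'$. Then $\lambda'=\nu'(L1)>0$, and integrating (2) gives $\alpha_n\le\nu'(\varphi)\le\beta_n$. Hence $\nu'=\nu$.

Put $T=\lambda^{-1}L$ and $h_n=T^n1$. Since $\nu(h_n)=1$, (H) gives $K^{-1}\le h_n\le K$ for large $n$. Consequently, for every continuous $\varphi$,
$$T^n\varphi-\nu(\varphi)h_n=h_n\big(R_n\varphi-\nu(\varphi)\big)\longrightarrow0\quad\text{uniformly.}\tag{3}$$

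### Step 3. The eigenfunction

By (1), $|\log h_n(x)-\log h_n(y)|\le D(x,y)$. By the weak Walters condition and Arzelà–Ascoli, a subsequence of $(h_n)$ converges uniformly to a continuous function $h$. Clearly $h\ge K^{-1}$ and $\nu(h)=1$. Now use (3) three times.

- With $\varphi=h_1$ it reads $Th_n-h_n\to0$. Along the subsequence, this gives $Th=h$.
- With $\varphi=h$ it now reads $h-h_n\to0$.
- With arbitrary $\varphi$ it therefore gives $T^n\varphi\to\nu(\varphi)h$ uniformly.

In particular, $Tg=g$ implies $g=\nu(g)h$. This proves Theorem 1. ∎

## 3. Bowen's condition suffices

We prove a statement about positive operators that has no equicontinuity or compactness hypothesis on the iterates.

**Proposition 3.** *Let $X$ be a compact metric space and $L$ a positive linear operator on $C(X)$ with $L1>0$. Suppose that (H) holds for some $K$, and that*

> **(P)** *for every continuous $u\ge0$ that is not identically zero, $L^nu>0$ for some $n$.*

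*Then all the conclusions of Theorem 1 hold for $L$.*

The proof uses upper and lower functions in the sense of Lasota and Yorke [LY], and their observation that these are stable under the operator and under a lattice operation. The point here is to admit only continuous ones, and to compare them with the best constant one. A related automatic continuity result, for bounded coboundaries of one-sided Bernoulli shifts, is due to Quas [Q].

*Proof.* Step 2 used only positivity, $L1>0$ and (H). So we have $\nu$, $\lambda$, $T$ and $h_n$ as there. In particular, $\nu\circ T=\nu$, the bounds $K^{-1}\le h_n\le K$ hold for large $n$, and (3) holds. By (P),
$$u\in C(X),\quad u\ge0,\quad \nu(u)=0\quad\Longrightarrow\quad u=0.\tag{4}$$
Step 3 needs only a uniformly convergent subsequence of $(h_n)$. It therefore suffices to prove that $(h_n)$ is uniformly Cauchy.

Write $g^+=\max(g,0)$. For $s\in\{1,-1\}$, let
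$$U_s=\big\{\varphi\in C(X):\ \nu\big((sh_n-\varphi)^+\big)\to0\ \text{ as } n\to\infty\big\}.$$
These sets have four elementary properties.

**(a)** If $\varphi\in U_s$, then $\nu(\varphi)\ge s$. Indeed, $s-\nu(\varphi)\le\nu((sh_n-\varphi)^+)$.

**(b)** If $\varphi,\psi\in U_s$, then $\min(\varphi,\psi)\in U_s$. Indeed, $(g-\min(\varphi,\psi))^+\le(g-\varphi)^++(g-\psi)^+$.

**(c)** If $\varphi\in U_s$, then $T\varphi\in U_s$. Indeed, $(sh_{n+1}-T\varphi)^+\le T\big((sh_n-\varphi)^+\big)$ and $\nu\circ T=\nu$.

**(d)** $U_s$ contains a least constant function. Indeed, $K\in U_1$ and $-K^{-1}\in U_{-1}$. The constants in $U_s$ are bounded below by (a), and $U_s$ is closed under uniform limits.

**Claim.** $\inf\{\nu(\varphi):\varphi\in U_s\}=s$.

Let $t$ be this infimum and $b$ the least constant in $U_s$. Then $s\le t\le b$, and $b<0$ when $s=-1$. So $t$ and $b$ are nonzero and have the sign of $s$.

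Let $\varphi\in U_s$. By (b) and (c), $\min(T^n\varphi,b)\in U_s$. Hence
$$\nu\big((T^n\varphi-b)^+\big)=\nu(T^n\varphi)-\nu\big(\min(T^n\varphi,b)\big)\le\nu(\varphi)-t .$$
By (3), $th_n\le\nu(\varphi)h_n=T^n\varphi+o(1)$ uniformly. It follows that
$$\limsup_{n\to\infty}\nu\big((th_n-b)^+\big)\le\nu(\varphi)-t .$$
The right side can be made arbitrarily small, so the left side is zero. Dividing by $|t|$ shows that $b/|t|\in U_s$, and therefore $b/|t|\ge b$.

If $s=1$, then $b>0$, and this says $t\le1$. If $s=-1$, then $b<0$, and it says $|t|\ge1$, that is, $t\le-1$. In both cases $t=s$, which proves the claim.

Next, for $\varphi\in U_1$ and $\psi\in U_{-1}$ we have
$$\nu\big((-\varphi-\psi)^+\big)\le\nu\big((h_n-\varphi)^+\big)+\nu\big((-h_n-\psi)^+\big)\longrightarrow0 .$$
By (4), $\varphi+\psi\ge0$ everywhere. By (c), the same reasoning gives
$$T^k\varphi+T^l\psi\ge0\qquad\text{for all }k,l\ge0.\tag{5}$$

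Given $\varepsilon>0$, use the claim to choose $\varphi\in U_1$ and $\psi\in U_{-1}$ with $\nu(\varphi)\le1+\varepsilon$ and $\nu(\psi)\le-1+\varepsilon$. By (3) and (5), for all large $k$ and $l$,
$$(1+\varepsilon)h_k+(-1+\varepsilon)h_l\ge-\varepsilon .$$
Thus $h_l-h_k\le(2K+1)\varepsilon$ everywhere. Interchanging $k$ and $l$ shows that $(h_n)$ is uniformly Cauchy. ∎

**Proof of Theorem 2.** Step 1 derives (H) from the boundedness of $D$ alone. To check (P), let $u\ge0$ be continuous and not identically zero. Then $u$ is positive on a cylinder $A\times M\times M\times\cdots$, where $A\subset M^n$ is open and nonempty. Full support gives $\mu^n(A)>0$, so $L^nu>0$ by (1). Now apply Proposition 3. ∎

## 4. Complements

### 4.1 Subshifts of finite type and expanding maps

Let $\tau$ be a continuous finite-to-one surjection of a compact metric space $(X,d)$ with the following two properties.

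**(E1)** There are $\delta_0>0$ and $\theta\in(0,1)$ such that, whenever $d(x,y)\le\delta_0$, some bijection $x'\mapsto y'$ from $\tau^{-1}x$ to $\tau^{-1}y$ satisfies $d(x',y')\le\theta\,d(x,y)$.

**(E2)** For every $\delta>0$ there is $N$ such that $\tau^{-N}y$ is $\delta$-dense for every $y\in X$.

These are standard properties of mixing one-sided subshifts of finite type and, more generally, of topologically mixing open distance-expanding maps.

In this setting, Bowen's condition says that there are $\delta>0$ and $B<\infty$ such that, for every $n$,
$$\max_{0\le i<n}d(\tau^ix,\tau^iy)\le\delta\quad\Longrightarrow\quad|S_nf(x)-S_nf(y)|\le B,$$
where $S_nf=\sum_{i=0}^{n-1}f\circ\tau^i$.

**Corollary 4.** *If $f\in C(X)$ satisfies Bowen's condition, then all the conclusions of Theorem 1 hold for $L\varphi(x)=\sum_{\tau z=x}e^{f(z)}\varphi(z)$.*

*Proof.* By (E1), $L$ preserves $C(X)$. Surjectivity gives $L1>0$, and (E2) gives (P). It remains to check (H). We may assume $\delta\le\delta_0$. Take $N$ from (E2) for this $\delta$.

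Let $u>0$ be continuous. If $d(x,y)\le\delta$, iterating (E1) pairs $\tau^{-n}x$ with $\tau^{-n}y$ so that $d(\tau^ix',\tau^iy')\le\theta^{n-i}\delta$ for $0\le i\le n$. As in Step 1, for all large $n$ we obtain
$$L^nu(x)\le2e^BL^nu(y)\qquad\text{whenever }d(x,y)\le\delta .$$
Every point has a $\tau^N$-preimage within $\delta$ of a maximum point of $L^nu$. Hence
$$\min L^{n+N}u\ge\tfrac12e^{-B-N\|f\|}\,\|L^nu\|,\qquad \max L^{n+N}u\le\|L^N1\|\,\|L^nu\| .$$
This is (H) with $K=2e^{B+N\|f\|}\|L^N1\|$. Apply Proposition 3. ∎

### 4.2 An example

Theorem 2 covers potentials that Theorem 1 does not, and its support hypothesis cannot be dropped. One example, from the family studied in [W07], shows both facts.

Let $M=\{0,1\}$ and $c_p=\sin\sqrt p$ for $p\ge0$. Define
$$f(0^p1z)=c_p-c_{p-1}\quad(p\ge1),\qquad f(1z)=f(0^\infty)=0 .$$
The function $f$ is continuous because $c_p-c_{p-1}\to0$.

Suppose that $a\in M^n$ ends in exactly $j$ zeros. Only the last $j$ terms of $S_nf(ax)$ depend on $x$. Their sum is $c_{p+j}-c_p$ if $x=0^p1z$ with $p\ge0$, and it is $0$ if $x=0^\infty$. Hence $D\le4$, while
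$$D(0^p1z,0^\infty)=\sup_j|c_{p+j}-c_p|\ge1\qquad\text{for every }p .$$
So $f$ satisfies Bowen's condition but not the weak Walters condition.

Theorem 2 applies whenever $\mu$ gives positive mass to both symbols. If instead $\mu$ is the point mass at $0$, then $L^n1(1z)/L^n1(0^\infty)=e^{c_n}$ has no limit, so the conclusion fails.
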